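\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\P{\mathbb{P}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_m}
\def\Aut{\mathsf{Aut}}
\def\Bir{\mathsf{Bir}}
\def\End{\mathsf{End}}
\def\GL{\mathsf{GL}}
\def\SL{\mathsf{SL}}
\def\PGL{\mathsf{PGL}}
\def\SO{\mathsf{SO}}
\def\OO{\mathsf{O}}

\begin{document}

\title[Projective regularization and Property (FW)]
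{Projective regularization of groups with Property (FW): threefolds and Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group of birational transformations with Property (FW) is known to act by automorphisms on a quasi-projective model, and on a projective model in dimension $2$. We classify these groups on all complex threefolds that are not rationally connected. They act by automorphisms on a projective model, except possibly when the threefold is birational to the product of a curve and a plane. This answers a question of Cantat and Cornulier for Calabi--Yau threefolds. We also show that the answer is negative for Calabi--Yau manifolds of every dimension at least $5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Projective regularization}
Unless another field is specified, varieties are irreducible and defined over $\C$. We write $\Bir(X)$ and $\Aut(X)$ for the groups of birational transformations and of automorphisms of $X$.

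\begin{defi}
A subgroup $\Gamma$ of $\Bir(X)$ is {\bf projectively regularizable} if some birational map conjugates it to a subgroup of $\Aut(Y)$, with $Y$ projective. It is {\bf algebraic} if, in addition, $Y$ can be chosen so that a finite index subgroup of $\Gamma$ lies in the identity component $\Aut(Y)^0$.
\end{defi}

By equivariant resolution of singularities, one may always take $Y$ smooth.

\subsection{Property (FW)}
Suppose that $\Gamma$ acts on a set. A subset $A$ is {\bf commensurated} if $A\triangle\gamma A$ is finite for all $\gamma\in\Gamma$, and {\bf transfixed} if it differs from an invariant subset by finitely many elements. The group has {\bf Property (FW)} if, in all its actions, every commensurated subset is transfixed. Examples include the groups with Kazhdan's Property (T), and $\SL_2(\Z[\sqrt2])$; see \cite{Co1}.

Let $\Gamma\subset\Bir(X)$ have Property (FW). Cantat and Cornulier proved that $\Gamma$ acts by pseudo-automorphisms on a quasi-projective model of $X$ \cite[Theorem A]{CC}. Cornulier \cite{Co2} and Lonjou and Urech \cite{LU} then replaced pseudo-automorphisms by automorphisms. Their model is not complete in general. When $X$ is a surface, one can say much more: $\Gamma$ is algebraic, and it is finite unless $X$ is ruled \cite[Theorem B]{CC}.

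In dimension $3$, Cantat and Zeghib classified the regular actions of lattices in simple Lie groups of higher rank on compact K\"ahler manifolds \cite{CZ}. Their results imply that the monomial action of $\SL_3(\Z)$ on $\P^3$ is not projectively regularizable \cite[Remark 1.2]{Co2}. Our purpose is to treat birational actions of arbitrary groups with Property (FW) in this dimension.

\subsection{Classification in dimension $3$}

\begin{thmA}
Let $X$ be a projective threefold that is not rationally connected. The following are equivalent.
\begin{enumerate}
\item Every subgroup of $\Bir(X)$ with Property (FW) is projectively regularizable.
\item $X$ is not birational to $C\times\P^2$ for any curve $C$.
\end{enumerate}
In particular, {\rm(1)} holds for every non-uniruled threefold.
\end{thmA}

Two kinds of non-algebraic groups appear in dimension $3$.

\begin{eg}\label{eg:kummer}
Let $A$ be an abelian threefold isogenous to $E^3$, for an elliptic curve $E$. Let the group $\mu_m$ of $m$-th roots of unity act on $A$ by homotheties, with $m\in\{1,2,3\}$. For $m=3$ this forces $A\simeq E_\zeta^3$, where $E_\zeta=\C/\Z[\zeta]$ and $\zeta=e^{2i\pi/3}$. A finite index subgroup of $\SL_3(\Z)$ acts faithfully on $A/\mu_m$.
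\end{eg}

\begin{eg}\label{eg:plane}
Let $C$ be a curve and $K=\C(C)$. Say that a subgroup of $\PGL_3(K)\subset\Bir(C\times\P^2)$ has {\bf non-constant spectrum} if one of its elements has two eigenvalues whose ratio is not in $\C$. For $t\in K\smallsetminus\C$, the group generated by the elementary matrices over $\Z[t]$ has non-constant spectrum. It has Property (T) by \cite{EJ}.
\end{eg}

\begin{thmB}
Let $X$ be a projective threefold that is not rationally connected, and let $\Gamma$ be an infinite subgroup of $\Bir(X)$ with Property (FW). Exactly one of the following holds.
\begin{enumerate}
\item $X$ is uniruled and $\Gamma$ is algebraic.
\item A birational map conjugates $\Gamma$ to a subgroup of $\Aut(A/\mu_m)$, with $A$ and $m$ as in Example~\ref{eg:kummer}. The elements of $\Gamma$ lift to affine automorphisms of $A$.
\item $X$ is birational to $C\times\P^2$, with $C$ of positive genus, and a finite index subgroup of $\Gamma$ is conjugate to a subgroup of $\PGL_3(\C(C))$ with non-constant spectrum.
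\end{enumerate}
In the third case, $\Gamma$ is not projectively regularizable.
\end{thmB}

Finite groups are projectively regularizable, so Theorem~A follows from Theorem~B and Example~\ref{eg:plane}.

\begin{rem}
We do not treat rationally connected threefolds, and the list of Theorem~B is incomplete for them. Besides the monomial group, $\Bir(\P^3)$ contains groups with Property (T) that have infinitely many alternating quotients \cite{CK}.
\end{rem}

\subsection{Calabi--Yau manifolds}
A {\bf Calabi--Yau manifold} is a smooth, simply connected, projective variety $X$ with trivial canonical bundle and $h^{k,0}(X)=0$ for $0<k<\dim X$. Section~10 of \cite{CC} asks whether the subgroups of $\Bir(X)$ with Property (FW) are projectively regularizable, and what these subgroups are. In Example~\ref{eg:kummer}, one has $h^{1,0}=3$ if $m=1$ and $h^{3,0}=0$ if $m=2$. So Theorem~B answers both questions in dimension $3$.

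\begin{cor}
Let $X$ be a Calabi--Yau threefold and let $\Gamma\subset\Bir(X)$ have Property (FW). Then $\Gamma$ is projectively regularizable. If $\Gamma$ is infinite, then $X$ is birational to $E_\zeta^3/\mu_3$, and $\Gamma$ is induced by affine automorphisms of $E_\zeta^3$.
\end{cor}

In higher dimension, the first question has a negative answer.

\begin{thmC}
For every $d\geq4$, there is a smooth projective variety $X$ of dimension $d$ with nef canonical class, and a subgroup of $\Bir(X)$ isomorphic to $\SL_3(\Z)$ that is not projectively regularizable. If $d\geq5$, one can take for $X$ a Calabi--Yau manifold.
\end{thmC}

Thus Property (FW) implies projective regularizability on all non-uniruled varieties of dimension $d$ if and only if $d\leq3$. The obstruction in Theorem~C is the degeneration of a family of abelian varieties. It was discovered by Favre and Kuznetsova \cite{FK}, and the case $d=4$ is essentially theirs. What is new is its realization on smooth Calabi--Yau manifolds.

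\subsection{Strategy}
Section~\ref{par:flops} constructs a commensurating action from the flopping walls of a minimal threefold with numerically trivial canonical class. Transfixing this action gives a projective model directly. The construction globalizes the hyperplane arrangements attached to flopping contractions (see \cite{We}), and it uses Neumann's lemma, as \cite{Co2} does.

To recognize a torus quotient, we follow \cite{CZ,OS,Zh} and look for a nef and big class orthogonal to $c_2$. Neither superrigidity nor large abelian subgroups are available here. Sections~\ref{par:NS} and~\ref{par:green} replace them by a second commensurating action and a study of Green currents. Theorems~B and~C are proved in Sections~\ref{par:classification} and~\ref{par:CY}.

\section{Preliminaries}

\subsection{Groups with Property (FW)}
We use the following facts from \cite{Co1} (see also \cite[\S3]{CC}). Property (FW) passes to quotients, to finite index subgroups, and to extensions with finite kernel. A group with Property (FW) has finite abelianization, and it fixes a point whenever it acts on a tree. In particular, it is not the union of an increasing sequence of proper subgroups.

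\begin{lem}\label{lem:FW}
Let $\Gamma$ be a group with Property (FW).
\begin{enumerate}
\item Every virtually solvable quotient of $\Gamma$ is finite.
\item If $\Gamma\subset\GL_N(K)$, with $K$ a field, then $\Gamma$ is finitely generated.
\item If $\Gamma\subset\GL_N(\Z)$ and all its elements have spectral radius $1$, then $\Gamma$ is finite.
\item If $\Gamma$ is a discrete subgroup of $\SL_2(\C)$, or of $\OO(1,r)$ with $r\leq3$, then $\Gamma$ is finite.
\item Every birational action of $\Gamma$ on a non-uniruled curve or surface, over an algebraically closed field, has finite image.
\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) follows by induction on the derived length.

For (2), let $F$ be the field generated by the matrix entries. If $F$ had infinite transcendence degree over its prime field, it would be the union of an increasing sequence of proper subfields. Then $\Gamma$ would be such a union of proper subgroups. So $F$ and $\Gamma$ are countable, and $\Gamma$ is finitely generated.

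In (3), all eigenvalues are roots of unity. The elements congruent to the identity modulo $3$ are therefore unipotent. They form a nilpotent group, and (1) applies.

In (4), Assertion (2) and Selberg's lemma reduce us to the fundamental group of an orientable hyperbolic $3$-manifold. If this finitely generated group is non-trivial, one of its finite index subgroups maps onto $\Z$. For closed manifolds this is Agol's theorem \cite{Ag}; otherwise, a compact core has a boundary component of positive genus. This contradicts (1).

Assertion (5) follows from (1) for curves, and from \cite[Theorem~B]{CC} for surfaces.
\end{proof}

\subsection{Two lemmas on regularization}

\begin{lem}\label{lem:index}
If a finite index subgroup of $\Gamma\subset\Bir(X)$ is projectively regularizable, or algebraic, then so is $\Gamma$.
\end{lem}

\begin{proof}
We may assume that this subgroup $\Gamma_0$ is normal and acts regularly on $X$. Write $\Gamma=\bigsqcup_{i=1}^k\Gamma_0\gamma_i$, and let $X'\subset X^k$ be the closure of the image of $x\mapsto(\gamma_1x,\ldots,\gamma_kx)$. Every element of $\Gamma$ acts on $X'$ as the restriction of an automorphism of $X^k$. If $\Gamma_0\subset\Aut(X)^0$, then $\Gamma_0$ acts on $X'$ through an algebraic subgroup of $(\Aut(X)^0)^k$.
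\end{proof}

Up to bounded factors, the sequence of degrees $\deg(f^n)$ of a birational transformation depends neither on the projective model nor on the polarization \cite{DS3}. The next lemma is well known (compare \cite{FK}).

\begin{lem}\label{lem:obstruction}
Let $f\in\Bir(X)$ generate a projectively regularizable group.
\begin{enumerate}
\item One cannot have $\deg(f^n)\asymp|n|$ as $n\to\pm\infty$.
\item If $X$ is normal, $f\in\Aut(X)$, and $E\subset X$ is an invariant prime divisor, then $f|_E$ generates a projectively regularizable group.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be a smooth projective model on which $f$ is regular. If $\deg(f^n)\asymp|n|$, a power of $f$ acts on $N^1(Y)$ as $\mathrm{Id}+N$, with $N\neq0$ and $N^2=0$. For $H$ ample, $H+nN(H)$ is ample for all $n\in\Z$, so $N(H)=0$. Hence $N=0$, a contradiction.

For (2), blow up the center of the valuation $\mathrm{ord}_E$ on $Y$, and repeat. The centers are $f$-invariant, and after finitely many steps the center is a divisor birational to $E$ \cite[Lemma 2.45]{KM}.
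\end{proof}

\section{Flopping walls and commensurated subsets}\label{par:flops}

In this section, $X$ is a projective threefold with $\Q$-factorial terminal singularities and $K_X\equiv0$.

\begin{thm}\label{thm:flops}
If $\Gamma\subset\Bir(X)$ has Property (FW), a finite index subgroup of $\Gamma$ acts by automorphisms on some minimal model of $X$.
\end{thm}

\subsection{Chambers}
Birational maps between minimal models are isomorphisms in codimension $1$. So $\Bir(X)$ acts on $N^1(X)_\R$. It preserves the lattice of classes of Weil divisors and the interior $M$ of the movable cone. A minimal model $X'$, together with a birational map $X'\dasharrow X$, determines a {\bf chamber} in $M$, namely its ample cone. Kawamata proved the following \cite[Lemma 1.5, Theorems 1.9, 2.3 and 2.6]{Ka}.
\begin{itemize}
\item[(K1)] Distinct chambers are disjoint, and the stabilizer of the chamber of $X'$ is $\Aut(X')$.
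\item[(K2)] Inside the big cone, the nef cone of $X'$ is locally rational polyhedral, and its faces correspond to the birational contractions of $X'$.
\item[(K3)] The closures of the chambers form a locally finite cover of $M$.
\end{itemize}
Let $\Sigma\subset M$ be the complement of the union of the chambers. Locally, $\Sigma$ is a finite union of rational polyhedra of codimension $1$.

\begin{pro}\label{pro:arrangement}
The set $\Sigma$ is the intersection of $M$ with a union of rational hyperplanes that is locally finite in $M$.
\end{pro}

\begin{proof}
We first show that, near any rational point $D\in M$, the set $\Sigma$ is symmetric with respect to $D$. We use the involution from Koll\'ar's construction of flops \cite{Ko}.

Let $Z$ be the projective model defined by the sections of the multiples of $D$. Every minimal model on which $D$ is nef maps onto $Z$. This morphism is small: the curves covering a contracted divisor would define a linear form that is positive on $M$ and vanishes at $D$. Hence $Z$ has terminal singularities.

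Let $\xi$ be a Weil divisor and $\epsilon>0$ a small rational number. The segment $[D,D+2\epsilon\xi]$ lies in the nef cone of a minimal model $X_\xi$. The class $D+\epsilon\xi$ defines a factorization
\[
X_\xi\longrightarrow Z_\xi=\mathrm{Proj}_Z\bigoplus_{k\geq0}\mathcal O_Z(k\xi)\longrightarrow Z .
\]
The first morphism is small, so it is an isomorphism if and only if $Z_\xi$ is $\Q$-factorial. Thus $D+\epsilon\xi\notin\Sigma$ if and only if $Z_\xi$ is $\Q$-factorial. It now suffices to show that a Weil divisor $\eta$ is $\Q$-Cartier on $Z_\xi$ if and only if it is $\Q$-Cartier on $Z_{-\xi}$.

This can be checked over the analytic germ of $Z$ at a point. Being $\Q$-Cartier is unaffected by finite covers, so we may replace this germ by its index one cover. That cover is a hypersurface germ of multiplicity at most $2$ \cite[\S5.3]{KM}, hence a double cover of a smooth germ. Let $\iota$ be the covering involution. For every Weil divisor $\eta$, the divisor $\eta+\iota\eta$ comes from the smooth germ, so it is principal. Therefore $\iota$ lifts to an isomorphism $Z_\xi\to Z_{-\xi}$ that maps the class of $\eta$ to the class of $-\eta$. This proves the symmetry.

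Now let $P$ be the hyperplane spanned by one of the polyhedra of $\Sigma$. Let $\Sigma_P$ be the closure, in $P\cap M$, of the relative interior of $\Sigma\cap P$. Locally, it is a finite union of rational polyhedra with non-empty interior in $P$. If $\Sigma_P$ were a proper subset of the convex set $P\cap M$, it would coincide with a closed half-space of $P$ near some rational point of its boundary. This contradicts the symmetry. Hence $P\cap M\subset\Sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flops}}
Let $R$ be the set of primitive integral linear forms whose kernels are the hyperplanes of Proposition~\ref{pro:arrangement}. For $x\in M\smallsetminus\Sigma$, the set
\[
R_x=\{\ell\in R\;;\;\ell(x)>0\}
\]
determines the chamber of $x$, and $\gamma R_x=R_{\gamma x}$. Fix an integral ample class $H$. The segment $[H,\gamma H]$ meets finitely many hyperplanes, so $\Bir(X)$ commensurates $R_H$.

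By Property (FW), there is a $\Gamma$-invariant set $A\subset R$ such that $F=A\triangle R_H$ is finite. Replace $\Gamma$ by a finite index subgroup, so that each element of $F$ is fixed or has an infinite orbit. After modifying $A$ at the fixed elements, we may assume that all elements of $F$ have infinite orbits.

Choose an integer $N\geq2$ with $N-1>|\ell(H)|$ for all $\ell\in F$. Neumann's lemma says that a finite set which meets no finite orbit can be moved off any given finite set (see \cite[\S4]{Co2}). So there are $\gamma_1,\ldots,\gamma_N\in\Gamma$ such that the sets $\gamma_iF$ are pairwise disjoint. Put
\[
D=\gamma_1H+\cdots+\gamma_NH\in M .
\]
Let $\ell\in A$. If $\ell\notin\gamma_iF$, then $\ell(\gamma_iH)$ is a positive integer. For at most one index $i$ we have $\ell\in\gamma_iF$, and then $|\ell(\gamma_iH)|<N-1$. Hence $\ell(D)>0$. In the same way, $\ell(D)<0$ for $\ell\in R\smallsetminus A$. Thus $D\notin\Sigma$ and $R_D=A$. The chamber of $D$ is $\Gamma$-invariant, and (K1) concludes the proof. \qed

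\section{Automorphisms of threefolds I: the N\'eron--Severi group}\label{par:NS}

Let $Y$ be a smooth projective threefold with Picard number $\rho$, and let $H$ be an ample class. Set $V=N^1(Y)_\R$ and identify its dual $V^\vee$ with $N_1(Y)_\R\subset H^{2,2}(Y)$. Cup products are written by juxtaposition.

For $f\in\Aut(Y)$, let $\lambda(f)$ be the spectral radius of $f^*$ on $V$. By the Perron--Frobenius theorem, $f^*\theta=\lambda(f)\theta$ for some non-zero nef class $\theta$. Given $\Gamma\subset\Aut(Y)$, let $\Theta$ be the set of all such classes, for all $f\in\Gamma$ with $\lambda(f)>1$. This set is $\Gamma$-invariant.

\begin{thm}\label{thm:big}
If $\Gamma$ has Property (FW) and its image in $\GL(V)$ is infinite, there are $\theta,\theta',\theta''\in\Theta$ with $\theta\theta'\theta''>0$.
\end{thm}

The proof takes this section and the next one. Let $W\subset V$ be the span of $\Theta$. It is non-zero by Lemma~\ref{lem:FW}(3). {\sl We assume, for a contradiction, that $xyz=0$ for all $x,y,z\in W$.}

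\subsection{A hyperbolic space}
By the Hodge index theorem, the form $(x,y)\mapsto xyH$ is non-degenerate with exactly one positive direction, on $V$ and on $H^{1,1}(Y,\R)$. As in \cite{DS1}, we use the following consequences.
\begin{itemize}
\item[(H1)] For $D$ nef, the form $(x,y)\mapsto xyD$ has at most one positive direction.
\item[(H2)] Non-proportional nef classes satisfy $xyH>0$.
\item[(H3)] Let $\theta\neq0$ be a real class with $\theta^2H=0$. If $u\notin\C\theta$ is a complex $(1,1)$-class with $u\theta H=0$, then $u\bar uH<0$.
\end{itemize}

We also use Burnside's theorem, in the following form. If a group acts irreducibly on a complex vector space, it contains elements $g_1,\ldots,g_k$ such that the linear map $g\mapsto(\mathrm{tr}(gg_i))_i$ is injective on endomorphisms.

\begin{lem}\label{lem:hyperbolic}
Let $q(x,y)=xyH$ for $x,y\in W$.
\begin{enumerate}
\item There is a $\Gamma$-invariant class $e\in V^\vee$ such that $xy=q(x,y)e$ on $W$. The form $q$ is $\Gamma$-invariant, of signature $(1,r)$ for some $r\geq1$.
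\item One has $\lambda(f)=\lambda(f^{-1})$ for all $f\in\Gamma$. Moreover, $\lambda(f)>1$ if and only if $f^*$ is loxodromic on $(W,q)$, and $\Theta$ is the union of the attracting rays of these elements.
\item Every finite index subgroup of $\Gamma$ acts irreducibly on $W_\C$. The Zariski closure of $\Gamma$ in $\OO(q)$ contains $\SO(q)^0$.
\item $\dim W\geq5$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every homomorphism from $\Gamma$ to $\R_+^*$ is trivial, so $\dim W\geq2$. Let $D$ be an interior point of the convex cone generated by $\Theta$ in $W$. By (H2), $D^2\neq0$. The space $W$ is totally isotropic for the form $xyD$. By (H1), it has dimension at most $1$ modulo the kernel of this form; that is, $W\cdot D=\R D^2$. If $D'$ is another interior point, then $DD'\neq0$, so $D^2$, $DD'$ and $D'^2$ are proportional. Hence $W\cdot W$ is a line $\R e$, where we normalize $eH=1$. The ray $\R_+e$ is invariant, so $e$ is invariant, and so is $q$.

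(2) The spectral radius of $f^*$ on $V$ is attained on $W$. The assertion then follows from the classification of isometries of a hyperbolic space.

(3) Let $\Gamma'$ have finite index in $\Gamma$. It has no finite orbit of isotropic rays: the stabilizer of such a ray would contain a loxodromic element, and would act on the ray by a non-trivial character. Let $W'\subset W_\C$ be a non-zero $\Gamma'$-invariant subspace. If $W'$ is not orthogonal to the repelling ray of a loxodromic element of $\Gamma'$, it contains its attracting ray. Since $\Theta$ spans $W$, this shows that $W'$ contains one ray of $\Theta$. It then contains infinitely many, and therefore all of them. So $W'=W_\C$. Finally, by a theorem of Di Scala and Olmos \cite{DO}, the only connected Lie subgroup of $\SO(1,r)$ that acts irreducibly is $\SO(1,r)^0$.

(4) If $f^*|_W$ stays in a bounded set, then $\lambda(f)$ is bounded. The characteristic polynomial of $f^*$ on $V$ has integer coefficients, so it takes finitely many values, and so does the trace of $f^*|_W$. By Burnside's theorem, the image of $\Gamma$ in $\OO(q)$ is discrete. It is infinite, so $r\geq4$ by Lemma~\ref{lem:FW}(4).
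\end{proof}

For $f\in\Gamma$ loxodromic, we fix a class $\theta_f\in\Theta$ on the attracting ray of $f^*$. The following lemma is a variant of results of Lo Bianco \cite{LB}.

\begin{lem}\label{lem:spectrum}
Let $f\in\Gamma$ be loxodromic and $\lambda=\lambda(f)$. Let $V_+\subset V_\C$ be the sum of the generalized eigenspaces of $f^*$ for the eigenvalues of modulus $>1$.
\begin{enumerate}
\item $V_+\cdot\theta_f=0$, and $u\bar uH<0$ for all $u\in V_+\smallsetminus\C\theta_f$.
\item On $V$ and on $V^\vee$, the eigenvalue $\lambda$ is simple. Every other eigenvalue of modulus $>1$ has modulus $\lambda^{1/2^k}$, with $1\leq k\leq2\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The eigenvalues of $f^*$ on $V^\vee$ are those of $(f^{-1})^*$ on $V$, so they have modulus at most $\lambda$. Hence the product of two generalized eigenvectors, with eigenvalues $\mu$ and $\mu'$, vanishes when $|\mu\mu'|>\lambda$. With (H3), this gives (1).

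It also shows that the real subspace of $V$ corresponding to the eigenvalues of modulus $>\sqrt\lambda$ is totally isotropic for $xyH$. So this subspace is a line. If $u\in V_+$ is an eigenvector with eigenvalue $\mu\neq\lambda$, then $u\bar u\neq0$, so $|\mu|^2$ is an eigenvalue of $(f^{-1})^*$ on $V$. Repeating this, we see that $|\mu|^2,|\mu|^4,\ldots$ are eigenvalues of $(f^{\pm1})^*$ until the value $\lambda$ is reached. The statement for $V^\vee$ is the statement for $f^{-1}$ on $V$.
\end{proof}

\subsection{Galois conjugates}
The group $\Aut(\C)$ acts on $V_\C=N^1(Y)\otimes\C$ and commutes with $\Gamma$. The conjugates of $W_\C$ are thus irreducible representations of every finite index subgroup of $\Gamma$. The next proof uses the classical walls of arithmetic hyperbolic manifolds, as in \cite{BHW} and \cite[\S7.3]{CC}.

\begin{pro}\label{pro:conjugate}
There is a conjugate $S\neq W_\C$ of $W_\C$ on which $\Gamma$ is unbounded.
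\end{pro}

\begin{proof}
Suppose not, and let $B$ be the sum of the conjugates other than $W_\C$. Then $\Gamma$ is bounded on $B$, so $B\cap W_\C=0$. The space $B$ is defined over $\R$, and $W_\C\oplus B$ is defined over $\Q$. The projections to $W$ of its rational vectors are dense in $W$.

Fix a loxodromic element $f$. Choose a rational vector of $W_\C\oplus B$ whose projection $w$ satisfies
\[
q(w,\theta_f)>0>q(w,\theta_{f^{-1}}).
\]
The orbit of this rational vector lies in a lattice and has bounded projection to $B$. Therefore the orbit $\mathcal O$ of $w$ has finitely many points in each bounded subset of $W$.

For $o$ in the positive cone of $q$, set $A_o=\{x\in\mathcal O\,;\,q(x,o)>0\}$. The vectors $x$ with $q(x,x)=q(w,w)$ that are orthogonal to some point of a segment $[o,o']$ form a bounded set. Hence $A_o\triangle A_{o'}$ is finite, and $A_o$ is commensurated. But $q((f^n)^*w,o)$ tends to $-\infty$ as $n\to+\infty$, and to $+\infty$ as $n\to-\infty$. So $A_o$ is neither finite nor cofinite in the orbit $\mathcal O$, and it is not transfixed. This contradicts Property (FW).
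\end{proof}

We fix such a conjugate $S$. By irreducibility, $S\cap W_\C=0$. For $f$ loxodromic, put $S_f=S\cap V_+$.

\begin{lem}\label{lem:half}
One has $\dim S_f=\frac12\dim S$, and the eigenvalues of $f^*$ on $S_f$ have modulus $\lambda(f)^{1/2}$.
\end{lem}

\begin{proof}
We may replace $\Gamma$ by a finite index subgroup and $f$ by a power. So we assume that the Zariski closure $G$ of $\Gamma$ in the real algebraic group $\GL(W)\times\GL_\R(S)$ is Zariski connected. It has a faithful semisimple representation, so it is reductive. By Lemma~\ref{lem:FW}(1), it is semisimple.

The logarithms of the spectral radii of an element on $W$ and $S$ are the values, at its Jordan projection, of the highest restricted weights $\chi_W$ and $\chi_S$. By Lemma~\ref{lem:spectrum}, the Jordan projection of every element of $\Gamma$ satisfies one of the finitely many equations
\[
\chi_S=t\chi_W,\qquad t\in\{0\}\cup\{2^{-k}\,;\,1\leq k\leq2\rho\}.
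\]
Benoist proved that the closure of the union of the rays through the Jordan projections of a Zariski dense subgroup has non-empty interior \cite{Be}. So one of these equations holds identically. In that equation $t\neq0$: otherwise the traces on $S$ would be bounded, and $\Gamma$ would be bounded on $S$ by Burnside's theorem.

By Lemma~\ref{lem:hyperbolic}, $\chi_W$ is the unique positive restricted root $\alpha$ of a factor $\mathfrak{so}(1,r)$ of the Lie algebra of $G$. Hence $2t=\langle\chi_S,\alpha^\vee\rangle$ is an integer, and $t=1/2$. The restricted weights of $S$ lie in the segment $[-\alpha/2,\alpha/2]$ and are congruent to $\alpha/2$ modulo the root lattice. So they are $\pm\alpha/2$, with equal multiplicities.
\end{proof}

Let $f$ and $g$ be loxodromic, with $\theta_f$ and $\theta_g$ non-proportional, and let $\lambda=\lambda(f)$. By Lemma~\ref{lem:spectrum}(2), the formula
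\[
\Pi_{f,g}(b)=\lim_{n\to+\infty}\lambda^{-n}\big((f^n)^*b\big)\theta_g
\]
defines a linear form on $V^\vee$. Since $\theta_f\theta_g$ is a $\Gamma$-invariant class,
\begin{equation}\label{eq:Pi}
\Pi_{f,g}(\theta_fh)=\theta_f\theta_gh\qquad\text{for all }h\in V .
\end{equation}
In particular, $\Pi_{f,g}\neq0$. Its kernel is the $f^*$-invariant complement of the eigenline for $\lambda$.

\begin{lem}\label{lem:S}
Let $u\in S_f$ be non-zero. Then
\[
f^*(u\bar u)=\lambda u\bar u,\qquad \Pi_{f,g}(u\bar u)=u\bar u\theta_g\neq0,\qquad \|(f^{-n})^*u\|=O(\lambda^{-n/2}).
\]
Moreover, $S=S_f\oplus S_g$.
\end{lem}

\begin{proof}
The class $u\bar u$ is non-zero and lies in the sum of the generalized eigenspaces for the eigenvalues of modulus $\lambda$. This sum is the eigenline for $\lambda$, which gives the first two assertions. So $f^*$ multiplies the positive definite Hermitian form $-u\bar uH$ on $S_f$ by $\lambda$, which gives the third. Finally, $S_g\cdot\theta_g=0$ implies $S_f\cap S_g=0$, and Lemma~\ref{lem:half} applies.
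\end{proof}

\section{Automorphisms of threefolds II: Green currents}\label{par:green}

We keep the assumptions of Section~\ref{par:NS}. We use $S$ to show that Green currents depend linearly on their cohomology classes. This will contradict the inequality $\dim W\geq5$.

\subsection{Currents}
We refer to \cite[Chapter III]{De} for the following facts. Closed positive $(1,1)$-currents with continuous local potentials can be multiplied. Their products are closed and positive, represent the cup products, and are continuous under uniform convergence of the potentials. Integration by parts holds for differences of continuous quasi-plurisubharmonic functions. Let $\varphi$ be such a difference, $\omega$ a K\"ahler form, and $T$ a closed positive current of bidimension $(p,p)$. Then
\begin{equation}\label{eq:closed}
\int\varphi\,dd^c\varphi\wedge T\wedge\omega^{p-1}=0\quad\Longrightarrow\quad d(\varphi T)=0 .
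\end{equation}
Indeed, the positive current $d\varphi\wedge d^c\varphi\wedge T$ then vanishes, and the Cauchy--Schwarz inequality applies.

Fix a K\"ahler form $\omega$ in the class $H$. Fix a linear map $\sigma$ that assigns to each class of $V$ a smooth closed $(1,1)$-form representing it, with $\sigma(H)=\omega$, and extend it to $V_\C$. For $f\in\Gamma$, write $f^*\sigma(x)=\sigma(f^*x)+dd^c\psi_x$, with $\psi_x$ smooth and linear in $x$. Then
\begin{equation}\label{eq:iterate}
(f^n)^*\sigma(x)=\sigma((f^n)^*x)+dd^c\sum_{k=0}^{n-1}\psi_{(f^k)^*x}\circ f^{n-1-k}.
\end{equation}
Let $f$ be loxodromic and $\lambda=\lambda(f)$. The classes $\lambda^{-n}(f^n)^*H$ converge to a positive multiple of $\theta_f$. By \eqref{eq:iterate}, the potentials of $\lambda^{-n}(f^n)^*\omega$ converge uniformly. After scaling, the limit is the {\bf Green current} $T_f$ (see \cite{DS2}). It is closed and positive, has continuous potentials, represents $\theta_f$, and satisfies $f^*T_f=\lambda T_f$.

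By Lemma~\ref{lem:hyperbolic}(3), a quadratic form on $W$ that vanishes on $\Theta$ is a multiple of $q$. So we can choose loxodromic elements $f_1,\ldots,f_N$, with pairwise non-proportional classes $\theta_i=\theta_{f_i}$, such that
\begin{equation}\label{eq:quadrics}
\text{every quadratic form on $W$ that vanishes at all the $\theta_i$ lies in $\R q$.}
\end{equation}
In particular, the $\theta_i$ span $W$, and $N\geq5$. We write $\lambda_i$, $S_i$, $\Pi_{ij}$ and $T_i=\sigma(\theta_i)+dd^cg_i$ for the associated objects.

A positive current of mass zero vanishes, so $T_i\wedge T_i=0$ and $T_i\wedge T_j\wedge T_k=0$. The measure $f^*\omega\wedge T_i\wedge T_j$ has mass $q(\theta_i,\theta_j)$ for every $f\in\Gamma$, because $e$ is invariant. Hence, for all $f\in\Gamma$ and all smooth $(1,1)$-forms $\eta$, the total variation satisfies
\begin{equation}\label{eq:mass}
\|f^*\eta\wedge T_i\wedge T_j\|\leq C\|\eta\|_\infty .
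\end{equation}

\subsection{Linearity}

\begin{pro}\label{pro:linear}
If $\sum a_i\theta_i=0$, with $a_i\in\R$, then $\sum a_iT_i=0$.
\end{pro}

Set $\varphi=\sum a_ig_i$, so that $dd^c\varphi=\sum a_iT_i$. We must show that $\varphi$ is constant. By \eqref{eq:closed}, the currents $\varphi\,T_i\wedge T_j$ are closed. For $i\neq j$, define
\[
\nu_{ij}=\frac1{\theta_i\theta_jH}\int\varphi\,T_i\wedge T_j\wedge\omega .
\]
In the next two lemmas, $j$ is fixed. For a smooth $(2,2)$-form $\beta$, put $\Phi(\beta)=\int\varphi\,\beta\wedge T_j$. Note that
\begin{equation}\label{eq:exact}
\Phi(dd^c\eta)=\sum_la_l\int\eta\wedge T_l\wedge T_j .
\end{equation}

\begin{lem}\label{lem:limit}
Let $i\neq j$, and let $\beta$ be a smooth closed $(2,2)$-form with class $[\beta]\in V^\vee_\C$. Then
\[
\lim_{n\to+\infty}\lambda_i^{-n}\Phi((f_i^n)^*\beta)=\nu_{ij}\,\Pi_{ij}([\beta]).
\]
\end{lem}

\begin{proof}
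Write $f=f_i$, $\lambda=\lambda_i$ and $\Phi_n(\beta)=\lambda^{-n}\Phi((f^n)^*\beta)$. The sequence $\Phi_n(\beta)$ is bounded, because $\lambda^{-n}(f^n)^*(H^2)\theta_j$ is bounded. If $\beta$ is exact, then $\Phi_n(\beta)\to0$, by the $dd^c$-lemma, \eqref{eq:exact} and \eqref{eq:mass}. So every subsequence has a further subsequence along which $\Phi_n(\beta)\to L([\beta])$ for all $\beta$, where $L$ is a linear form on $V^\vee$.

These limits $L$ form a bounded set, which is invariant under $L\mapsto\lambda L\circ(f^{-1})^*$. Since $\lambda^{-n}(f^n)^*$ tends to $0$ on the kernel of $\Pi_{ij}$, each $L$ vanishes on this kernel. Thus $L=\kappa\Pi_{ij}$ for some $\kappa$, and it remains to show that $\kappa=\nu_{ij}$.

Let $c\in V^\vee$ be the linear form defined by the closed current $\varphi\,T_i\wedge T_j$, and let $h\in V$. We have $\lambda^{-n}(f^n)^*\sigma(\theta_i)=T_i-\lambda^{-n}dd^c(g_i\circ f^n)$. Integrating by parts, we obtain
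\begin{align}
\Phi_n(\sigma(\theta_i)\wedge\sigma(h))
&=c\cdot(f^n)^*h-\lambda^{-n}\sum_la_l\int(g_i\circ f^n)\,(f^n)^*\sigma(h)\wedge T_l\wedge T_j\notag\\
&=c\cdot(f^n)^*h+O(\lambda^{-n}),\label{eq:kappa}
\end{align}
where the last equality follows from \eqref{eq:mass}.

Inequality \eqref{eq:mass} also shows that the forms $c\circ(f^n)^*$, $n\in\Z$, are bounded. A bounded orbit of an invertible linear map is recurrent, so $c\circ(f^n)^*\to c$ along some sequence $n\to+\infty$. Extracting a subsequence and using \eqref{eq:Pi} and \eqref{eq:kappa}, we find that $c$ is a multiple of $\theta_i\theta_j$. Evaluation at $H$ gives $c=\nu_{ij}\theta_i\theta_j$. In particular, $c$ is $f$-invariant. Now \eqref{eq:kappa}, with $h=H$, shows that $\kappa=\nu_{ij}$ for every limit $L$.
\end{proof}

\begin{lem}\label{lem:nu}
If $i$, $j$, $k$ are distinct, then $\nu_{ij}=\nu_{kj}$.
\end{lem}

\begin{proof}
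For any index $l$ and any $x\in S_l$, consider the following representatives of the class $x$:
\[
x_n=(f_l^n)^*\sigma((f_l^{-n})^*x)=\lambda_l^{-n/2}(f_l^n)^*\alpha_n .
\]
By Lemma~\ref{lem:S}, the forms $\alpha_n$ are bounded in the finite dimensional space $\sigma(V_\C)$, and $\alpha_n\wedge\bar\alpha_n$ represents $x\bar x$. We have the following properties.
\begin{itemize}
\item[(a)] The form $x_n-\sigma(x)$ is $dd^c$ of a smooth function that is bounded independently of $n$. This follows from \eqref{eq:iterate}.
\item[(b)] $\|x_n\wedge T_{l'}\wedge T_j\|\to0$ for every $l'$, by \eqref{eq:mass}.
\item[(c)] If $l\neq j$, then $\Phi(x_n\wedge\bar x_n)\to\nu_{lj}\,x\bar x\theta_j$. This follows from Lemma~\ref{lem:limit}, where the convergence is uniform on bounded subsets of a finite dimensional space of forms.
\item[(d)] If $l=j$, then $\Phi(x_n\wedge\bar x_n)\to0$, and $\Phi(x_n\wedge\eta)\to0$ for every fixed smooth $(1,1)$-form $\eta$.
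\end{itemize}
To check (d), note that the two quantities are bounded by constant multiples of $\lambda_j^{-n}(f_j^n)^*(H^2)\theta_j$ and $\lambda_j^{-n/2}((f_j^n)^*H)\theta_jH$. The first equals $\lambda_j^{-2n}H^2\theta_j$. The second tends to $0$ because $((f_j^n)^*H)\theta_j=\lambda_j^{-n}(f_j^n)^*(H\theta_j)$ is bounded.

Take $u\neq0$ in $S_i$ and write $u=v+w$, with $v\in S_k$ and $w\in S_j$ (Lemma~\ref{lem:S}). Since $w\theta_j=0$, we have $v\bar v\theta_j=u\bar u\theta_j\neq0$. Put $s_n=v_n+w_{m(n)}$. If $m(n)$ tends to infinity fast enough, (c) and (d) give
\[
\Phi(u_n\wedge\bar u_n)\to\nu_{ij}\,u\bar u\theta_j,
\qquad
\Phi(s_n\wedge\bar s_n)\to\nu_{kj}\,u\bar u\theta_j .
\]
By (a), $u_n-s_n=dd^c\chi_n$ with $\chi_n$ uniformly bounded. Hence
\[
u_n\wedge\bar u_n-s_n\wedge\bar s_n=dd^c(\chi_n\bar u_n+\bar\chi_ns_n).
\]
By \eqref{eq:exact} and (b), the value of $\Phi$ on this form tends to $0$. So $\nu_{ij}=\nu_{kj}$.
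\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:linear}]
Since $\nu_{ij}=\nu_{ji}$, Lemma~\ref{lem:nu} shows that all the $\nu_{ij}$ have a common value $\nu$. For every $j$,
\[
\int\varphi\,dd^c\varphi\wedge T_j\wedge\omega=\nu\sum_ia_i\theta_i\theta_jH=0 ,
\]
so $\varphi T_j$ is closed by \eqref{eq:closed}.

Let $C=\sup|\varphi|$. The closed positive currents $(C+\varphi)T_j$ and $(C-\varphi)T_j$ have upper semicontinuous potentials with a continuous sum. These potentials are therefore continuous. Thus the class $x$ of $(C+\varphi)T_j$ satisfies $x^2H\geq0$. It also satisfies $x\theta_jH=0$, because $T_j\wedge T_j=0$. By (H3), $x$ is a multiple of $\theta_j$. Pairing with $\theta_iH$ for some $i\neq j$, we see that $\varphi T_j$ has class $\nu\theta_j$. Consequently,
\[
\int d\varphi\wedge d^c\varphi\wedge\omega^2=-\sum_ja_j\int\varphi\,T_j\wedge\omega^2=-\nu\sum_ja_j\theta_jH^2=0 ,
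\]
and $\varphi$ is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:big}}
By Proposition~\ref{pro:linear}, there is a linear map $w\mapsto T(w)$ from $W$ to currents with $T(\theta_i)=T_i$. Work in a chart with coordinates $(z_1,z_2,z_3)$, and let $T^\epsilon(w)$ be the convolution of $T(w)$ with a non-negative approximate identity. Fix $k\in\{1,2,3\}$ and set $\beta=\sqrt{-1}\,dz_k\wedge d\bar z_k$. At each point $z$, define a quadratic form $Q^\epsilon_z$ on $W$ by
\[
T^\epsilon(w)\wedge T^\epsilon(w)\wedge\beta=Q^\epsilon_z(w)\,d\mathrm{vol}(z).
\]
This form factors through the $4$-dimensional space of Hermitian forms on the plane $\{dz_k=0\}$. So its rank is at most $4$.

The quadratic forms of rank at most $4$ form a closed cone. Since $q$ has rank $\dim W\geq5$, this cone meets $\R q$ only at $0$. By \eqref{eq:quadrics} and compactness, there is a constant $C$ such that
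\[
\|Q^\epsilon_z\|\leq C\sum_i|Q^\epsilon_z(\theta_i)| .
\]
The functions $Q^\epsilon_z(\theta_i)$ are non-negative and converge weakly to $T_i\wedge T_i\wedge\beta=0$. So they tend to $0$ in $L^1_{\mathrm{loc}}$, and the same holds for $\|Q^\epsilon_z\|$. In the limit, $T_1\wedge T_2\wedge\beta=0$. This holds for all $k$ and in every chart, so the positive current $T_1\wedge T_2$ is zero. This contradicts $\theta_1\theta_2H>0$. \qed

\section{Birational transformations of threefolds}\label{par:classification}

We now prove Theorem~B. Let $\Gamma\subset\Bir(X)$ be infinite, with Property (FW).

\subsection{Non-uniruled threefolds}
Assume that $X$ is not uniruled. We show that case (2) holds.

\smallskip
{\bf Step 1.--} By the minimal model program and the abundance theorem in dimension $3$, we may assume that $X$ is minimal and $K_X$ is semi-ample. The pluricanonical representations of $\Bir(X)$ have finite image \cite[Theorem 14.10]{Ue}. So a finite index subgroup of $\Gamma$ acts faithfully on the geometric generic fiber of the Iitaka fibration. This fiber is not uniruled, so it has dimension $3$ by Lemma~\ref{lem:FW}(5). Hence $K_X\equiv0$. By Theorem~\ref{thm:flops}, we may assume that a normal finite index subgroup $\Gamma_0\subset\Gamma$ is contained in $\Aut(X)$.

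\smallskip
{\bf Step 2.--} Let $\pi\colon Y\to X$ be a $\Gamma_0$-equivariant resolution of the (isolated) singularities of $X$. Since $Y$ is not uniruled, $\Aut(Y)^0$ is an abelian variety. It has finite index in the kernel of the action on $N^1(Y)$ \cite[\S2.3]{CC}. By Lemma~\ref{lem:FW}(1), $\Gamma_0$ has infinite image in $\GL(N^1(Y))$, and Theorem~\ref{thm:big} applies.

The space $N^1(Y)_\R$ is the direct sum of $\pi^*N^1(X)_\R$ and the span of the exceptional divisors, which $\Gamma_0$ permutes. So the classes of $\Theta$ come from $X$. They are orthogonal to the invariant class $c_2(Y)$. By Miyaoka's theorem \cite{Mi}, $c_2(Y)\cdot\pi^*D\geq0$ for every nef class $D$ on $X$. The nef classes for which equality holds thus form a $\Gamma_0$-invariant face, and this face contains a big class by Theorem~\ref{thm:big}.

By (K2), the face defines a $\Gamma_0$-equivariant birational contraction $X\to Z$. The variety $Z$ has canonical singularities, and $K_Z\equiv0$. We apply the following theorem of Shepherd-Barron and Wilson (\cite{SW}; see also \cite[Theorem 6.1]{GK}).

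\smallskip
{\sl Let $Z$ be a projective threefold with canonical singularities and $K_Z\equiv0$. Let $Y\to Z$ be a resolution that is crepant over the complement of a finite set. If $c_2(Y)$ is orthogonal to the pull-back of $N^1(Z)$, then $Z=A/F$, where $A$ is an abelian threefold and $F$ is a finite group acting freely outside a finite set.}

\smallskip
{\bf Step 3.--} We may assume that $F$ contains no non-trivial translation. Then $\pi_1(A)$ is the translation subgroup of the crystallographic group $\pi_1(Z_{\mathrm{reg}})$, so it is characteristic. Hence all automorphisms of $Z$ lift to $A$. The lifts of the elements of $\Gamma_0$ form an extension of $\Gamma_0$ by $F$. Let $\Gamma_1$ be the centralizer of $F$ in this extension, and let $\Lambda\subset\End(A)^\times$ be its group of linear parts. The group $\Lambda$ has Property (FW), and it is infinite by Lemma~\ref{lem:FW}(1).

Suppose that $A$ is not isogenous to the cube of an elliptic curve. By the classification of endomorphism algebras \cite[\S\S19, 21]{Mu}, $\End(A)\otimes\Q$ is a product of number fields and at most one other factor. That factor is a quaternion algebra over $\Q$, possibly split, or $M_2(K)$ with $K$ imaginary quadratic. A finite index subgroup of $\Lambda$ then embeds in the group of units of norm $1$ of an order of this factor. This group is discrete in $\SL_2(\C)$, in contradiction with Lemma~\ref{lem:FW}(4).

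So $A$ is isogenous to $E^3$, and $\Lambda\subset\GL_3(K)$ with $K=\End(E)\otimes\Q$. The action of $\Lambda$ on $K^3$ is irreducible. Otherwise, the same argument shows that its actions on an invariant subspace and on the quotient are finite; then $\Lambda$ is virtually nilpotent, hence finite.

The commutant of $\Lambda$ in $M_3(K)$ is therefore $K$ or a cubic extension of $K$. The second case would make $\Lambda$ abelian. Thus the linear parts of $F$ are scalar, and $F=\mu_m$ for a suitable choice of origin. The singularity $\frac1m(1,1,1)$ is canonical only if $m\leq3$.

\smallskip
{\bf Step 4.--} It remains to show that all of $\Gamma$ acts regularly on $Z$. No non-zero effective divisor on $A$ is $\Gamma_1$-invariant. Indeed, the identity component of its stabilizer under translations would be a proper $\Lambda$-invariant abelian subvariety, hence trivial. The divisor would then be ample, and $\Lambda$ would be finite.

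Let $\gamma\in\Gamma$. Since $\gamma$ normalizes $\Gamma_0$, the union of the hypersurfaces of $Z$ that it contracts is $\Gamma_0$-invariant, hence empty. So $\Gamma$ acts on $Z$ by pseudo-automorphisms. The variety $Z$ is $\Q$-factorial, and its effective divisors are nef, because this holds on $A$. Its ample cone is thus equal to its big cone, and is preserved by $\gamma$. A pseudo-automorphism that maps an ample divisor to an ample divisor is an automorphism. Hence $\Gamma\subset\Aut(Z)$, and case (2) holds.

\subsection{Uniruled threefolds}
Assume that $X$ is uniruled but not rationally connected. The maximal rationally connected fibration $X\dasharrow B$ is $\Bir(X)$-equivariant, and $B$ is a non-uniruled curve or surface \cite{GHS}. By Lemma~\ref{lem:index}, we may freely pass to finite index subgroups. By Lemma~\ref{lem:FW}(5), we may assume that $\Gamma$ acts trivially on $B$.

Put $K=\C(B)$. Then $\Gamma$ acts by automorphisms on a smooth projective model $S$ over $K$ of the generic fiber. This is clear if $S$ is a curve. For surfaces over an arbitrary field, it is \cite[Theorem 1.4]{LU}. By \cite[\S7.3.1]{CC}, we may assume that $\Gamma\subset\Aut(S_{\bar K})^0$, so this algebraic group is not solvable. The stabilizer of a point in the connected automorphism group of a Hirzebruch surface $\mathbb F_n$ is solvable. Therefore the rational variety $S_{\bar K}$ is $\P^1$, $\P^2$, or $\mathbb F_n$ with $n\geq0$.

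In each case, the anticanonical map of $S$ is birational onto its image. We get a faithful representation
\[
\tau\colon\Gamma\to\GL(H^0(S,-K_S))=\GL_N(K),
\]
and $\Gamma$ is finitely generated by Lemma~\ref{lem:FW}(2).

\begin{lem}
If all eigenvalues of all elements of $\tau(\Gamma)$ lie in $\C$, then $\Gamma$ is algebraic.
\end{lem}

\begin{proof}
Let $R\subset M_N(K)$ be the $\C$-algebra spanned by $\tau(\Gamma)$. All its elements have their traces in $\C$. By Newton's identities and the Cayley--Hamilton theorem, they are algebraic over $\C$. By Kaplansky's theorem \cite{Kap}, a finitely generated algebraic algebra that satisfies a polynomial identity is finite dimensional. So $R^\times$ is a linear algebraic group over $\C$, and it acts rationally on $B\times\P^{N-1}$. The Zariski closure of $\tau(\Gamma)$ in $R^\times$ preserves the anticanonical image of $S$, hence acts rationally on $X$. By the theorems of Weil and Sumihiro, its identity component acts regularly on a projective model of $X$ (see \cite{Br}).
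\end{proof}

The hypothesis of this lemma holds, for a finite index subgroup, when $S_{\bar K}$ is not $\P^2$. Indeed, we may then assume that $\Gamma$ lies in the derived subgroup of $\Aut(S_{\bar K})^0$. Modulo its unipotent radical, this subgroup is isogenous to $\PGL_2$ or $\PGL_2\times\PGL_2$. So it suffices to show that, in each factor $\PGL_2$, the ratio $t$ of the eigenvalues of any $\gamma\in\Gamma$ lies in $\C$.

Let $K'$ be a finite extension of $K$ that contains $t$ and over which the image of $\Gamma$ in this factor is defined. If $t\notin\C$, some discrete valuation $v$ of $K'$ satisfies $v(t)\neq0$. Then $\gamma$ has no fixed point in the associated Bruhat--Tits tree, which contradicts Property (FW).

Consequently, if $\Gamma$ is not algebraic, then $S_{\bar K}=\P^2$ and $B$ is a curve. By Tsen's theorem, $S=\P^2_K$. The group $\Gamma\subset\PGL_3(K)$ has non-constant spectrum, so case (3) holds.

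\subsection{Conclusion}
Let $\gamma\in\PGL_3(\C(C))$ have two eigenvalues with a non-constant ratio $t$, where $C$ is smooth and projective. Let $h(\gamma)$ be the degree of the morphism $C\to\P^8$ given by the matrix entries. The degree of $\gamma$ as a transformation of $C\times\P^2$ is comparable to $1+h(\gamma)$, and $h(\gamma^n)=O(|n|)$.

Choose a point of $C$, and an extension $v$ of its valuation, with $v(t)\neq0$. Represent $\gamma^n$ by a matrix that is regular and non-zero at this point. Its eigenvalues have non-negative valuations, so its determinant vanishes to order at least $|n\,v(t)|$. This order is at most $3h(\gamma^n)$. Hence $\deg(\gamma^n)\asymp|n|$.

By Lemma~\ref{lem:obstruction}(1), the group $\Gamma$ is not projectively regularizable in case (3). In particular, the three cases exclude each other, and Theorem~B is proved. \qed

\section{Actions of $\SL_3(\Z)$ on Calabi--Yau manifolds}\label{par:CY}

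We prove Theorem~C by resolving the triple fiber product of a Weierstrass fibration. Double fiber products over a curve were studied by Schoen \cite{Sc}.

\subsection{Three points on a plane cubic}
Let $P$ be the variety of triples $(p_1,p_2,p_3)$ with $p_k\in S_{k-1}$, where $S_0=\P^2$ and $S_k$ is the blow-up of $S_{k-1}$ at $p_k$. This is one of Kleiman's iterated blow-ups \cite{Kl}. It is smooth and projective, of dimension $6$.

Let $Q=H^0(S_0,-K_{S_0})$ be the space of cubic forms. The space $H^0(S_k,-K_{S_k})$ consists of the sections of $-K_{S_{k-1}}$ that vanish at $p_k$. The surfaces $S_0$, $S_1$, $S_2$ are weak del Pezzo surfaces of degree at least $7$, so their anticanonical systems have no base point. Therefore the spaces $H^0(S_3,-K_{S_3})$ form a vector subbundle $I\subset P\times Q$ of rank $7$. In particular, $I$ is smooth, and $I\to Q$ is projective and $\GL_3$-equivariant.

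Embed $\A^2$ in $Q$ by
\[
(a,b)\mapsto y^2z-x^3-axz^2-bz^3 ,
\]
and let $J\subset I$ be the preimage of $\A^2$. The group $\Gm$ acts on $J$, with weights $(4,6)$ on $(a,b)$ and $(2,3,0)$ on $(x,y,z)$.

\begin{lem}
The scheme $J$ is smooth, of pure dimension $5$.
\end{lem}

\begin{proof}
The tangent space to the $\GL_3$-orbit of $y^2z-x^3$ is the degree $3$ part of the ideal $(x^2,yz,y^2)$. Together with $xz^2$ and $z^3$, it spans $Q$. So $\GL_3\times\A^2\to Q$ is smooth along $\GL_3\times\{0\}$. Since $\Gm$ contracts $\A^2$ to the origin, it is smooth everywhere. Hence $\GL_3\times J\simeq I\times_Q(\GL_3\times\A^2)$ is smooth, and $\dim J=\dim I-8=5$.
\end{proof}

Let $C$ be the cubic with parameters $(a,b)$. A point of $J$ above $(a,b)$ is obtained by choosing each $p_k$ on the anticanonical curve of $S_{k-1}$ determined by $C$ and the previous points. As long as the chosen points are smooth points of $C$, this curve is isomorphic to $C$. So the fiber of $J$ maps to $C^3$, bijectively above $(C_{\mathrm{reg}})^3$. The rest of the fiber has dimension at most $2$, and it is empty if $C$ is smooth.

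\subsection{A small resolution}
Let $B$ be a smooth projective variety of positive dimension, and let $L$ be a very ample line bundle on $B$. Twisting $J\to\A^2$ by the $\Gm$-torsor of $L$, we get a smooth variety that is projective over the total space of $L^4\oplus L^6$. Let $X$ be the preimage of the graph of a general section $(a,b)$. Since $L^4\oplus L^6$ is globally generated, Bertini's theorem shows that $X$ is smooth. It is projective, of pure dimension $\dim B+3$.

Let $\mathcal E\to B$ be the Weierstrass fibration with coefficients $(a,b)$, and set
\[
\overline X=\mathcal E\times_B\mathcal E\times_B\mathcal E .
\]
Let $X^\circ\subset\overline X$ be the open set where the three points are smooth in their fiber. It is a smooth group scheme over $B$, with Lie algebra $(L^{-1})^{\oplus3}$. The morphism $X\to\overline X$ is bijective above $X^\circ$, so it is an isomorphism there. The complement of $X^\circ$ in $X$ lies above the discriminant and has fibers of dimension at most $2$, so it has codimension at least $2$.

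Thus $X$ is irreducible and is a small resolution of $\overline X$. If $p\colon X\to B$ denotes the projection, then
\begin{equation}\label{eq:K}
K_X=p^*(K_B+3L).
\end{equation}

The group $\SL_3(\Z)$ acts faithfully on $X^\circ$ by automorphisms, through the group law of $\mathcal E$.

\begin{pro}\label{pro:notreg}
The subgroup $\SL_3(\Z)$ of $\Bir(X)$ is not projectively regularizable.
\end{pro}

\begin{proof}
Let $f(p_1,p_2,p_3)=(p_1,p_1+p_2,p_3)$. Let $\Delta\subset B$ be a component of the discriminant, and let $E\subset X^\circ$ be its preimage. This is an $f$-invariant prime divisor. Above a general point of $\Delta$ the cubic is nodal, the fiber of $E$ is $\Gm^3$, and $f$ acts on it by $g(x,y,z)=(x,xy,z)$.

Suppose that $\langle f\rangle$ is projectively regularizable. By Lemma~\ref{lem:obstruction}(2), $f$ acts regularly on a projective model of $E$. It then acts regularly on the graph of the map from this model to $\Delta$. A general fiber of this graph over $\Delta$ is a projective model of $\Gm^3$ on which $g$ is regular. But $\deg(g^n)\asymp|n|$, in contradiction with Lemma~\ref{lem:obstruction}(1).
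\end{proof}

\subsection{Proof of Theorem~C}
For $d=4$, take $B=\P^1$ and $L=\mathcal O(1)$. Then $K_X=p^*\mathcal O(1)$ is nef.

For $d\geq5$, let $B\subset\P^{d-2}$ be a smooth hypersurface of degree $d-4$, and let $L=\mathcal O_B(1)$. Then $\dim X=d$ and $K_B=-3L$, so $K_X$ is trivial by \eqref{eq:K}. It remains to compute the Hodge numbers and the fundamental group.

The variety $\overline X$ is a local complete intersection and is smooth in codimension $1$. So it is normal and Gorenstein. Since it has a small resolution, its singularities are canonical, hence rational. By the K\"unneth formula,
\[
R^kp_*\mathcal O_X=(L^{-k})^{\oplus\binom3k},\qquad 0\leq k\leq3 .
\]
By Kodaira vanishing and Serre duality, $L^{-1}$ and $L^{-2}$ have no cohomology, $\mathcal O_B$ has cohomology only in degree $0$, and $L^{-3}=K_B$ only in degree $\dim B$. The Leray spectral sequence gives $H^k(X,\mathcal O_X)=0$ for $0<k<d$.

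Let $B^*\subset B$ be the complement of the discriminant, and let $C$ be a smooth fiber of $\mathcal E$. The group $\pi_1(X)$ is a quotient of
\[
\pi_1(p^{-1}(B^*))=H_1(C,\Z)^3\rtimes\pi_1(B^*).
\]
The zero section extends to the simply connected variety $B$, so $\pi_1(B^*)$ maps trivially to $\pi_1(X)$. Hence $\pi_1(X)$ is a quotient of the coinvariants of the monodromy on $H_1(C,\Z)^3$.

Since $\dim B\geq2$, the sections $a$ and $b$ vanish transversally at some point. Near this point, $(a,b)$ is a submersion onto a neighborhood of the origin in $\A^2$. So the monodromy group is that of the universal Weierstrass family, namely $\SL_2(\Z)$. Its coinvariants vanish, and $X$ is simply connected.

Thus $X$ is a Calabi--Yau manifold, and Proposition~\ref{pro:notreg} concludes the proof. \qed

\section{Open problems}

Rational threefolds are birational to $\P^1\times\P^2$, so they satisfy neither condition of Theorem~A. That theorem would therefore hold for all threefolds if the following question had a negative answer.

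\begin{que}
Can an infinite group with Property (FW) act faithfully by birational transformations on a rationally connected threefold that is not rational?
\end{que}

For Calabi--Yau manifolds, our results leave one dimension undecided.

\begin{que}
Let $X$ be a Calabi--Yau manifold of dimension $4$. Is every subgroup of $\Bir(X)$ with Property (FW) projectively regularizable?
\end{que}

\end{document}
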